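\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\bm\omega}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\cI}{\mathcal I}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{stm}[thm]{Statement}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Green's function estimates via the maximum principle]{Green's function estimates for quasi-periodic operators with power-law hopping via the maximum principle}
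\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the quantitative Green's function estimates of Shi and Wen for quasi-periodic (QP) operators on $\Z^d$ with power-law hopping and analytic cosine type potentials. The zeros of the Dirichlet determinant of a resonant block are counted by switching off part of the hopping. After the two poles are removed, the maximum principle bounds the size and the off-diagonal decay of the Green's function at the same time. No Schur complement or tame estimate is needed. The hypotheses are unchanged, and the bound on the Sobolev norms is somewhat better.
\end{abstract}

\maketitle

\section{Introduction}

Consider on $\ell^2(\Z^d)$ the QP operators
\begin{align}\label{model}
\mathcal H(\theta)=\ep\cW_\phi+v(\theta+\bm n\cdot\om)\delta_{\bm n,\bm n'},\qquad \theta\in\T=\R/\Z,
\end{align}
whose hopping term has entries $\cW_\phi(\bm n,\bm n')=\phi(\bm n-\bm n')$. Here $\phi(\bm 0)=0$, and $\phi$ decays like a power of $\|\bm n\|=\max_i|n_i|$. Write $\|z\|_\T=\min_{l\in\Z}|z-l|$ for $z\in\C$. We take $v$ in the class $\mathscr V_R$ of analytic functions on $\D_R=\{z\in\C/\Z:\ |\Im z|\le R\}$ for which there are $\kappa_1,\kappa_2>0$ with
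\begin{align}\label{v}
\kappa_1\|z-w\|_\T\|z+w\|_\T\le|v(z)-v(w)|\le\kappa_2\|z-w\|_\T\|z+w\|_\T,\qquad z,w\in\D_R.
\end{align}
The frequency belongs, for some $\tau>d$ and $\gamma>0$, to
\begin{align}\label{dc}
DC_{\tau,\gamma}=\{\om\in[0,1]^d:\ \|\bm n\cdot\om\|_\T\ge\gamma\|\bm n\|^{-\tau}\ \text{for all}\ \bm n\in\Z^d\setminus\{\bm 0\}\}.
\end{align}
Self-adjointness is not assumed.

Perturbative localization for cosine type potentials goes back to Sinai \cite{Sin87} and to Fr\"ohlich-Spencer-Wittwer \cite{FSW90}, who used the multi-scale analysis (MSA) of \cite{FS83}. For the almost Mathieu operator, Bourgain \cite{Bou00} showed that at a fixed energy the resonances of each scale are governed by two zeros of a Dirichlet determinant. Cao-Shi-Zhang \cite{CSZ24} carried this over to $\Z^d$, and made the two zeros symmetric by using symmetric, translation invariant blocks. Shi-Wen \cite{SW24} then treated \eqref{model}, combining this scheme with the Sobolev norm techniques of Berti-Bolle \cite{BB13} and Shi \cite{Shi21}. They applied their Green's function estimates to localization, to the regularity of the integrated density of states and to the dual operators.

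There has been further work in several directions. Wen-Wu \cite{WW25} adapted the scheme to hopping of size $e^{-\alpha\log^\rho(1+\|\bm n\|)}$, $\rho>1$. Cao-Shi-Zhang \cite{CSZ26} reached general analytic potentials for the Laplacian, and replaced the analysis of cases by a pigeonhole argument. Cao-Shi-Wang \cite{CSW26} studied monotone potentials with power-law hopping. All three papers analyze resonances through Schur complements. Cai-Lv-Shan-Wang \cite{CLSW26} obtained localization for power-law hopping by a different route, from the reducibility of a dual Schr\"odinger cocycle. As far as we know, the original proof is the only one available for the main theorem of \cite{SW24}. Our purpose is to give a much shorter one. It is self-contained apart from Rouch\'e's theorem and the maximum principle.

\subsection{Main results}
For $E\in\C$ and a finite set $\Lambda\subset\Z^d$, let $\cT_\Lambda(E;\theta)$ be the restriction of $\mathcal H(\theta)-E$ to $\Lambda$. Its inverse, extended by zero, is the Green's function. We measure it in the Sobolev norms
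\begin{align*}
\|\cM\|_\alpha=\sum_{\bm k\in\Z^d}\Big(\sup_{\bm l\in\Z^d}|\cM(\bm k+\bm l,\bm l)|\Big)(1+\|\bm k\|)^\alpha,\qquad\alpha\ge0.
\end{align*}
The scales are those of \cite{SW24}. With $[x]$ the integer part of $x$, they are
\begin{align}\label{scales}
\delta_0=\ep_0^{\frac1{30}},\qquad \frac{\gamma}{\delta_{s+1}}=\Big(\frac\gamma{\delta_s}\Big)^{30},\qquad N_{s+1}=\Big[\Big(\frac\gamma{\delta_s}\Big)^{\frac1{30\tau}}\Big].
\end{align}
We also put $N_{-1}=N_0=1$. The theorem involves the enlarged resonant blocks $\tilde\Omega^s_{\bm k}$, the set $P_s$ of their centers, and the $s$-good sets. These are introduced in Definition \ref{good}, and Appendix \ref{app} checks that they conform to the definitions in \cite{SW24}.

\begin{thm}\label{main}
Let $\om\in DC_{\tau,\gamma}$, $d<\alpha_0<\tau$, $\alpha_1>2200\tau$, $v\in\mathscr V_R$ and $\|\cW_\phi\|_{\alpha_1+\alpha_0}<\infty$. If $\ep_0=\ep_0(\alpha_1,\alpha_0,d,\tau,\gamma,v,R,\phi)>0$ is small enough, then to each $|\ep|\le\ep_0$ and $E\in v(\D_{R/2})$ there corresponds an infinite sequence $\{\theta_s(E)\}_{s\ge0}\subset\C$ such that the following holds for all $\theta\in\T$, $s\ge0$ and $\alpha\in[0,\alpha_1]$.
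\begin{itemize}
\item[(1)] Every $s$-good set $\Lambda$ satisfies
\begin{align}\label{est1}
\|\cT_\Lambda^{-1}(E;\theta)\|_\alpha<N_s^\alpha\delta_s^{-\frac2{15}}\sup_{\{\bm k\in P_s:\ \tilde\Omega^s_{\bm k}\subset\Lambda\}}\ \prod_{\sigma=\pm1}\|\theta+\bm k\cdot\om+\sigma\theta_s\|_\T^{-1},
\end{align}
where an empty supremum is read as $1$. In particular,
\begin{align}\label{est2}
\|\cT_\Lambda^{-1}(E;\theta)\|_\alpha<N_s^\alpha\delta_s^{-\frac{32}{15}}.
\end{align}
\item[(2)] Every finite $\Lambda\subset\Z^d$ has an enlargement $\tilde\Lambda$ with
\[
\Lambda\subset\tilde\Lambda\subset\{\bm k\in\Z^d:\ \dist(\bm k,\Lambda)\le50N_s^5\}
\]
which is $s$-good, and hence obeys \eqref{est2}, as soon as
\begin{align}\label{nonres}
\min_{\bm k\in\tilde\Lambda^*}\min_{\sigma=\pm1}\|\theta+\bm k\cdot\om+\sigma\theta_s\|_\T>\delta_s .
\end{align}
Here $\tilde\Lambda^*=\{\bm k\in\frac12\Z^d:\ \dist(\bm k,\tilde\Lambda)\le\frac12\}$.
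\end{itemize}
\end{thm}

\begin{rem}
This contains \cite[Theorem 1.1]{SW24}. The bounds for $\alpha=0$ are the same. For $\alpha>0$ the bound there is $\zeta_s^\alpha\delta_s^{-14/3}$, where $\zeta_s$ $(s\ge1)$ is the diameter of a resonant block. It follows from \eqref{est2}, since $\zeta_s\ge N_s$. We do not revisit the applications given in \cite{SW24}.
\end{rem}

\subsection{Ideas of the proof and new ingredients}
The main task is to estimate the Green's function of a block $B$ of scale $s+1$. In \cite{SW24} its size is obtained from a Schur complement on up to $2^{s+1}$ sites. This matrix is compared with those of the previous scale, its determinant is bounded from below, and it is inverted by Cramer's rule and Hadamard's inequality. The decay needs a second argument, based on left inverses and tame estimates. The analysis of the Schur complement is done separately for two types of resonance, and the first scale has its own proof. We replace all of this by the following three observations.

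\begin{itemize}
\item[(1)] \emph{Only the number of zeros matters.} Let the phase $z$ vary in a union $\Delta$ of two small complex discs. For $z\in\partial\Delta$ the block $B$ is already good at scale $s$. Suppose that $\det\cT_B(z)$ has just two zeros $\pm\theta_{s+1}$ in $\Delta$. Then $(v(z)-v(\theta_{s+1}))\cT_B^{-1}(z)$ is holomorphic, so its bound on $\partial\Delta$ persists in $\Delta$. This is true for every matrix norm. Taking a weighted norm, we get the off-diagonal decay with no further work.
\item[(2)] \emph{The number of zeros is additive.} Gradually switch off the hopping between the resonant blocks of scale $s$ inside $B$ and the rest of $B$. The estimate for good sets is not affected, so no zero crosses $\partial\Delta$. At the end the determinant factorizes, and the induction hypothesis gives two zeros.
\item[(3)] \emph{The weight can follow the scale.} The weight $(1+\|\bm n\|/N_s)^{\alpha_1+\alpha_0}$ is submultiplicative, and the error terms are small in the corresponding norm. A plain Neumann series therefore suffices for good sets.
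\end{itemize}
A single induction step covers both types of resonance and the first scale.

The following ingredients are borrowed. The description of resonances by two zeros is from \cite{Bou00}. The geometric frame (two cases, half-integer centers, nested symmetric blocks, even determinants) is that of \cite{Bou00,CSZ24,SW24}. The row by row approximate inverse in Lemma \ref{pave} comes from \cite{BB13,Shi21,SW24}. Weighted Schur norms are classical, see e.g.\ \cite{GL06}, and one with a fixed weight is used in \cite{CSW26}. Observation (2) rests on Rouch\'e's theorem for matrix functions, cf.\ \cite{GS71}. For $d=1$, zeros of Dirichlet determinants are counted from those of shorter intervals in \cite{GS08} by the avalanche principle, and in \cite{CSW26} a homotopy in the coupling constant selects eigenvalue branches. Finally, bounding resolvents by the maximum principle is a familiar device in the theory of scattering resonances, see e.g.\ \cite{TZ98}. What we believe to be new is the use of (1)--(3) to close this induction.

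\subsection{Structure of the paper}
After fixing notation in \S\ref{not}, we prove two elementary lemmas in \S\ref{pre}. The induction occupies \S\ref{qg}, and Theorem \ref{main} is deduced in \S\ref{pf}. The appendix only compares definitions and is not used in the proof.

\section{The notation}\label{not}
\begin{itemize}
\item $A\lesssim B$ means $A\le CB$ with $C=C(\alpha_1,\alpha_0,d,\tau,\gamma,v,R,\phi)$, and $A\sim B$ means $A\lesssim B\lesssim A$. We write $A\ll B$ if $A/B\to0$ as $\ep_0\to0$, uniformly in the scale, the energy and the phase. Throughout, $a=\alpha_1+\alpha_0$.

\item Phases are points of $\C/\Z$. The function
\[
\rho(z,w)=\min_{\sigma=\pm1}\|z-\sigma w\|_\T
\]
is even in each variable and satisfies the triangle inequality.

\item A \emph{lattice set} is a finite subset of one coset $\bm k+\Z^d$, $\bm k\in\frac12\Z^d$. Distances are taken with respect to $\|\cdot\|$. For a coset $\Gamma$ we put $\Gamma(L)=\{\bm n\in\Gamma:\ \|\bm n\|\le L\}$.

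\item We fix $\ep$ and $E$. For a lattice set $X$ and $z\in\D_R$, the matrix $\cT_X(z)$ has entries
\[
(v(z+\bm n\cdot\om)-E)\delta_{\bm m,\bm n}+\ep\phi(\bm m-\bm n),\qquad \bm m,\bm n\in X.
\]
Thus $\cT_{\bm k+X}(z)$ and $\cT_X(z+\bm k\cdot\om)$ agree up to a shift of the indices.

\item $\cM^{\{\bm m\}}$ is the row of $\cM$ with index $\bm m$, and $\cI$ is the identity. Zeros are always counted with multiplicity.
\end{itemize}

\section{Preliminaries}\label{pre}

\subsection{Rescaled norms}
For $N\ge1$ and a matrix indexed by lattice sets in a common coset, let
\[
\tn{\cM}_N=\max_{\bm m}\sum_{\bm n}|\cM(\bm m,\bm n)|\Big(1+\frac{\|\bm m-\bm n\|}{N}\Big)^a .
\]
This norm is nonincreasing in $N$. If $|\cM(\bm m,\bm n)|\le|\phi(\bm m-\bm n)|$ for all $\bm m,\bm n$, then $\tn{\cM}_N\le\|\cW_\phi\|_a$.

\begin{lem}[Rescaled norms]
We have $\tn{\cM\cM'}_N\le\tn{\cM}_N\tn{\cM'}_N$. If $N'\ge N$ and $\cM(\bm m,\bm n)=0$ whenever $\|\bm m-\bm n\|<N'$, then
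\begin{align}\label{tail}
\tn{\cM}_{N'}\le(2N/N')^a\,\tn{\cM}_N .
\end{align}
If $\cM$ is indexed by a subset of $\Z^d$ and $0\le\alpha\le\alpha_1$, then
\begin{align}\label{conv}
\|\cM\|_\alpha\lesssim N^{\alpha+\alpha_0}\tn{\cM}_N .
\end{align}
\end{lem}
\begin{proof}
The first claim follows from $1+x+y\le(1+x)(1+y)$ for $x,y\ge0$. The second follows from $1+x/N'\le(2N/N')(1+x/N)$ for $x\ge N'$. For the third, note that
\[
|\cM(\bm k+\bm l,\bm l)|\le\tn{\cM}_N\Big(1+\frac{\|\bm k\|}N\Big)^{-\alpha-\alpha_0}\le\tn{\cM}_N\Big(\frac N{1+\|\bm k\|}\Big)^{\alpha+\alpha_0}
\]
and that $\sum_{\bm k}(1+\|\bm k\|)^{-\alpha_0}<\infty$.
\end{proof}

\subsection{Maximum principle}

\begin{lem}[Removal of two poles]\label{max}
Let $X=-X$ be a lattice set, and let $\Delta=-\Delta\subset\C/\Z$ be an open set whose closure lies in the interior of $\D_R$. Assume that
\begin{itemize}
\item $\cT_X(z)$ is invertible and $\tn{\cT_X^{-1}(z)}_N\le A$ for all $z\in\partial\Delta$;
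\item $\det\cT_X(z)$ has exactly two zeros in $\Delta$.
\end{itemize}
Then these zeros have the form $\vartheta,-\vartheta$, and
\[
\tn{\cT_X^{-1}(z)}_N\lesssim A\,\|z-\vartheta\|_\T^{-1}\|z+\vartheta\|_\T^{-1},\qquad z\in\Delta\setminus\{\pm\vartheta\}.
\]
\end{lem}
\begin{proof}
Taking $w=-z$ in \eqref{v} shows that $v$ is even. Hence
\[
\cT_X(-z)(-\bm n,-\bm m)=\cT_X(z)(\bm m,\bm n),
\]
and $\det\cT_X$ is even. Let $\vartheta\in\Delta$ be a zero. If $\vartheta\ne-\vartheta$ in $\C/\Z$, the other zero is $-\vartheta$. Otherwise $\det\cT_X$ is even about $\vartheta$, so $\vartheta$ is a double zero.

By \eqref{v}, the function $v(z)-v(\vartheta)$ has the same zeros in $\Delta$ as $\det\cT_X$, with the same multiplicities. Since $(\det\cT_X)\cT_X^{-1}$ is holomorphic, the matrix
\[
F(z)=(v(z)-v(\vartheta))\,\cT_X^{-1}(z)
\]
extends holomorphically to a neighborhood of $\overline\Delta$. The function $\tn{F(z)}_N$ is subharmonic, as a finite maximum of sums of moduli of holomorphic functions. It is at most $2A\sup_{\D_R}|v|$ on $\partial\Delta$, and therefore in $\Delta$. It remains to apply the lower bound in \eqref{v}.
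\end{proof}

\section{Quantitative Green's function estimates}\label{qg}

By \eqref{scales}, for $t\ge1$ we have $\delta_t\sim\delta_{t-1}^{30}$, $N_t\sim\delta_t^{-1/(900\tau)}$ and $N_{t-1}\lesssim N_t^{1/30}$. Since $\frac{29}{30}\cdot\frac{a}{900\tau}>\frac73$, this gives $(N_{t-1}/N_t)^a\lesssim\delta_t^{7/3}$. Consequently
\begin{align}\label{num}
\delta_{t-1}^{-\frac{21}{10}}\ll\delta_t^{-\frac1{10}},\qquad \Big(\frac{N_{t-1}}{N_t}\Big)^a\delta_t^{-\frac{21}{10}}\ll1,\qquad \ep_0\delta_0^{-\frac{21}{10}}\ll1 .
\end{align}

At each scale we shall construct a phase $\theta_s$ and a lattice set $B_s$. Neither depends on $\theta$. To start, choose $\theta_0\in\D_{R/2}$ with $v(\theta_0)=E$, and put
\[
B_0=\{\bm 0\},\qquad\Gamma_0=\Z^d,\qquad r_0=L_0=0,\qquad\Delta_0=\{z:\ |\Im z|<R\}.
\]
Once $\theta_s$ is known, let
\[
\mu_s=\min\{\|2\theta_s+\bm l\cdot\om\|_\T:\ \bm l\in\Z^d,\ \|\bm l\|\le100N_{s+1}^3\},
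\]
and define a shift $\bm l_s$ and two radii according to the table
\[
\begin{array}{lllll}
(\bm C1)_s:&\mu_s\ge\frac12\delta_s^{2/3},&\bm l_s=\bm 0,&r_{s+1}=N_{s+1},&L_{s+1}=N_{s+1}^3;\\[3pt]
(\bm C2)_s:&\mu_s\le2\delta_s^{2/3},&\bm l_s\ \text{a minimizer},&r_{s+1}=100N_{s+1}^3,&L_{s+1}=N_{s+1}^5.
\end{array}
\]
If both conditions on $\mu_s$ hold, either row may be used. In any event
\begin{align}\label{size}
\|\bm l_s\|\le r_{s+1},\qquad L_s\ll N_{s+1}\le r_{s+1}\ll L_{s+1}\le N_{s+1}^5 .
\end{align}
We then set
\[
\eta_{s+1}=\theta_s+\tfrac12\bm l_s\cdot\om,\qquad\Gamma_{s+1}=\Gamma_s+\tfrac12\bm l_s,\qquad\Delta_{s+1}=\{z:\ \rho(z,\eta_{s+1})<\delta_s\}.
\]
The next two zeros will be found near $\pm\eta_{s+1}$. We abbreviate
\[
p_s(z)=\|z-\theta_s\|_\T\|z+\theta_s\|_\T .
\]

A \emph{$t$-block} is a set $\bm k+B_t$ with center $\bm k\in\frac12\Z^d$. At a phase $z$, we call it
\begin{itemize}
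\item \emph{active} if $z+\bm k\cdot\om\in\Delta_t$;
\item \emph{singular} if $\rho(z+\bm k\cdot\om,\theta_t)<\delta_t/2$.
\end{itemize}
A lattice set is \emph{$s$-saturated} at $z$ if it contains every active $t$-block, $t\le s$, that it meets. Note that $\bm k+X$ is $s$-saturated at $z$ exactly when $X$ is $s$-saturated at $z+\bm k\cdot\om$.

\begin{stm}[called $\mathscr P_s$, $s\ge0$]\label{state}
There are $\theta_s\in\C/\Z$ and a lattice set $B_s=-B_s\subset\Gamma_s$ with the following properties.
\begin{itemize}
\item[$(\bm a)_s$] If $s\ge1$, then $\|\theta_s-\eta_s\|_\T<\delta_{s-1}/2$,
\[
\Gamma_s(L_s)\subset B_s\subset\Gamma_s(L_s+10L_{s-1}),
\]
and $B_s$ is $(s-1)$-saturated at every $z\in\overline{\Delta_s}$.
\item[$(\bm b)_s$] The function $\det\cT_{B_s}(z)$ has exactly two zeros in $\Delta_s$, namely $\theta_s$ and $-\theta_s$.
\item[$(\bm c)_s$] For all other $z\in\Delta_s$ we have $\tn{\cT_{B_s}^{-1}(z)}_{N_{s-1}}\le\delta_s^{-1/10}p_s(z)^{-1}$.
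\end{itemize}
\end{stm}

\begin{thm}\label{ind}
Under the hypotheses of Theorem \ref{main}, $\mathscr P_s$ holds for every $s\ge0$.
\end{thm}

\subsection{The initial step}
The matrix $\cT_{B_0}(z)$ is the number $v(z)-v(\theta_0)$. So $\mathscr P_0$ follows from \eqref{v} and $\kappa_1^{-1}\le\delta_0^{-1/10}$.

For the rest of this section we assume $\mathscr P_0,\dots,\mathscr P_s$. By $(\bm a)_t$, for $t\le s$ we have $|\Im\theta_t|\le R/2+\sum_{i<t}\delta_i$, so that $\overline{\Delta_{t+1}}\subset\Delta_0$. We also have $B_t\subset\Gamma_t(2L_t)$ and
\begin{align}\label{window}
\rho(x,\theta_t)<10\delta_t^{2/3}\ \Longrightarrow\ x\in\Delta_t .
\end{align}

\subsection{Geometry of the blocks}

\begin{lem}[Separation]\label{sep}
Let $1\le t\le s+1$, $x\in\C/\Z$ and $\bm n\in\Z^d$. If $\rho(x,\eta_t)\le2\delta_{t-1}$ and $\rho(x+\bm n\cdot\om,\eta_t)\le2\delta_{t-1}$, then $\bm n=\bm 0$ or $\|\bm n\|>100L_t$.
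\end{lem}
\begin{proof}
Write $\delta=\delta_{t-1}$ and suppose that $0<\|\bm n\|\le100L_t$. By hypothesis, $\bm n\cdot\om$ lies within $4\delta$ of $0$ or of $\pm2\eta_t$. On the other hand, \eqref{dc} gives
\[
\|\bm n\cdot\om\|_\T\ge\gamma(100N_t^5)^{-\tau}\gtrsim\delta^{1/6}.
\]
This excludes the first possibility. In case $(\bm C2)_{t-1}$ it excludes the second as well, because $\|2\eta_t\|_\T=\mu_{t-1}\le2\delta^{2/3}$. In case $(\bm C1)_{t-1}$ we have $\eta_t=\theta_{t-1}$ and $\|\bm n\|\le100N_t^3$. The second possibility would then give $\mu_{t-1}\le4\delta$, contrary to $\mu_{t-1}\ge\frac12\delta^{2/3}$.
\end{proof}

In particular, for $t\le s$, two distinct $t$-blocks that are active at the same phase are disjoint.

\begin{lem}[Enlargement]\label{hull}
Given a lattice set $X$ and a phase $w$, there is a lattice set $\hat X\supset X$, contained in the $10L_s$-neighborhood of $X$, which is $s$-saturated at every $z$ with $\rho(z,w)\le\delta_s$. If $X=-X$, then $\hat X=-\hat X$.
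\end{lem}
\begin{proof}
Let $\mathscr F^\pm$ be the family of blocks $\bm k+B_t$ with $1\le t\le s$ and
\[
\rho(\pm w+\bm k\cdot\om,\eta_t)\le2\delta_{t-1}.
\]
The two families are mirror images of each other. If $\rho(z,w)\le\delta_s$, every $t$-block with $1\le t\le s$ that is active at $z$ belongs to one of them. A \emph{chain} from $\bm x$ to $\bm y$ is a finite sequence in $\mathscr F^+\cup\mathscr F^-$ in which consecutive blocks meet, the first contains $\bm x$ and the last contains $\bm y$. The empty chain joins each point to itself. Let $\hat X$ be the set of points joined to a point of $X$ by a chain. It lies in the coset of $X$, and it has the stated saturation and symmetry properties.

It remains to show that a chain of blocks of scales at most $t$ only joins points at distance at most $10L_t$. This is trivial for $t=0$. Assume it for $t-1$, and delete loops so that the blocks of the chain are distinct. Each $t$-block lies within $2L_t$ of its center. Each stretch of the chain without $t$-blocks covers a distance of at most $10L_{t-1}$. If there were at least three $t$-blocks, two of the first three would belong to the same family. Their centers would differ by a nonzero vector of $\Z^d$ of norm at most $8L_t+20L_{t-1}$, contradicting Lemma \ref{sep}. So there are at most two, and the total distance is at most $8L_t+30L_{t-1}\le10L_t$.
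\end{proof}

Next we relate consecutive scales. Let $t\le s$, $\sigma=\pm1$ and $\bm k'=\bm k+\frac\sigma2\bm l_t$. By the definition of $\eta_{t+1}$ and by \eqref{size},
\begin{align}
z+\bm k'\cdot\om-\sigma\eta_{t+1}&=z+\bm k\cdot\om-\sigma\theta_t,\label{shift}\\
\bm k+B_t&\subset\bm k'+\Gamma_{t+1}(r_{t+1}).\label{incl}
\end{align}
Thus, if $t<s$ and $\|z+\bm k\cdot\om-\sigma\theta_t\|_\T<\delta_t$, the block $\bm k'+B_{t+1}$ is active at $z$ and contains $\bm k+B_t$. We call it a \emph{parent} of $\bm k+B_t$.

\begin{defn}
A lattice set $X$ is \emph{$s$-regular} at $z$ if it contains no singular $s$-block, and every singular $t$-block contained in $X$, $t<s$, has a parent contained in $X$.
\end{defn}

Every $s$-saturated set that contains no singular $s$-block is $s$-regular.

\subsection{Estimates on regular sets}
The next lemma allows the hopping between several regular sets to be weakened. When $j=1$ it is simply an estimate for $\cT_X^{-1}(z)$.

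\begin{lem}[Paving]\label{pave}
Let $z\in\Delta_0$, and let the lattice set $X$ be a disjoint union of sets $X_1,\dots,X_j$ that are $s$-regular at $z$. For $\lambda\in[0,1]$, let $\cT^\lambda(z)$ be obtained from $\cT_X(z)$ by multiplying by $\lambda$ all entries that connect different sets $X_i$. Then $\cT^\lambda(z)$ is invertible and
\[
\tn{\cT^\lambda(z)^{-1}}_{N_s}\le2\delta_s^{-\frac1{10}}M\le8\delta_s^{-\frac{21}{10}}.
\]
Here $M$ is the largest of $1$ and the numbers $p_s(z+\bm k\cdot\om)^{-1}$, where $\bm k+B_s$ runs over the active $s$-blocks contained in some $X_i$.
\end{lem}
\begin{proof}
No $X_i$ contains a singular $s$-block, so $M\le4\delta_s^{-2}$.

Let $\bm m\in X_i$. Start from the active $0$-block $\{\bm m\}$, and pass to a parent inside $X_i$ as long as the current block is singular. This ends at an active nonsingular block $U_{\bm m}=\bm k+B_t\subset X_i$ with $t\le s$, which contains $\bm m$. Moreover $\|\bm m-\bm k\|\le\frac12(r_1+\dots+r_t)\le r_t$. If $t\ge1$, then $r_t+N_t\le L_t$, and therefore
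\begin{align}\label{deep}
\|\bm m-\bm n\|\ge N_t\qquad\text{for all}\ \bm n\in X\setminus U_{\bm m}.
\end{align}

Let $\cL$ be the matrix on $X$ whose row $\bm m$ is the row $\bm m$ of $\cT_{U_{\bm m}}^{-1}(z)$, extended by zero. By $(\bm c)_t$,
\[
\tn{\cL^{\{\bm m\}}}_{N_{t-1}}\le\delta_t^{-\frac1{10}}p_t(z+\bm k\cdot\om)^{-1}\le4\delta_t^{-\frac{21}{10}}.
\]
We use the first of these bounds when $t=s$, and the second together with \eqref{num} when $t<s$. This gives $\tn{\cL}_{N_s}\le\delta_s^{-1/10}M$.

Write $\cL\cT^\lambda(z)=\cI+\cK$. The restriction of $\cT^\lambda(z)$ to $U_{\bm m}$ is $\cT_{U_{\bm m}}(z)$, so $\cK(\bm m,\bm n)=0$ for $\bm n\in U_{\bm m}$. For the other $\bm n$,
\[
|\cK(\bm m,\bm n)|\le\ep_0\sum_{\bm m'\in U_{\bm m}}|\cL(\bm m,\bm m')|\,|\phi(\bm m'-\bm n)| .
\]
Hence $\tn{\cK^{\{\bm m\}}}_{N_{t-1}}\lesssim\ep_0\delta_t^{-21/10}$. For $t=0$ this is $\ll1$ by \eqref{num}. For $t\ge1$, we get from \eqref{deep}, \eqref{tail} and \eqref{num} that
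\[
\tn{\cK^{\{\bm m\}}}_{N_t}\lesssim\Big(\frac{N_{t-1}}{N_t}\Big)^a\delta_t^{-\frac{21}{10}}\ll1 .
\]
Thus $\tn{\cK}_{N_s}\le\frac12$. By the Neumann series, the square matrix $\cT^\lambda(z)$ has the inverse $(\cI+\cK)^{-1}\cL$, whose norm is at most $2\tn{\cL}_{N_s}$.
\end{proof}

\subsection{The proof of Theorem \ref{ind}: from $\mathscr P_s$ to $\mathscr P_{s+1}$}
Write $\bm l=\bm l_s$, $\eta=\eta_{s+1}$ and $\Delta=\Delta_{s+1}$.

\medskip
\noindent\textbf{Step 1: Construction of the block.}
Apply Lemma \ref{hull} to $\Gamma_{s+1}(L_{s+1})$ with $w=\eta$, and call the result $B=B_{s+1}$. It is symmetric, has the size required in $(\bm a)_{s+1}$, and is $s$-saturated at every $z\in\overline\Delta$. By \eqref{incl} it contains the $s$-blocks
\[
C_\sigma=-\tfrac\sigma2\bm l+B_s,\qquad\sigma=\pm1 .
\]
We call them the \emph{cores}; if $\bm l=\bm 0$ there is only one. Let $V=B\setminus(C_1\cup C_{-1})$. We claim that for every $z\in\overline\Delta$:
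\begin{itemize}
\item[(i)] the cores are active;
\item[(ii)] if $\bm k+B_s\subset B$ and $\|z+\bm k\cdot\om-\sigma\theta_s\|_\T<\delta_s/2$, then $\bm k=-\frac\sigma2\bm l$, and so $z+\bm k\cdot\om-\sigma\theta_s=z-\sigma\eta$.
\end{itemize}

If $\bm l=\bm 0$, then $\rho(z,\theta_s)\le\delta_s$. If $\bm l\ne\bm 0$, then $\|2\eta\|_\T\le2\delta_s^{2/3}$, so for both signs
\[
\|z-\tfrac\sigma2\bm l\cdot\om-\sigma\theta_s\|_\T=\|z-\sigma\eta\|_\T\le3\delta_s^{2/3}.
\]
Either way (i) follows from \eqref{window}. In (ii), the inclusion $\bm k+B_s\subset B$ implies that $\bm n=\bm k+\frac\sigma2\bm l$ belongs to $\Z^d$ and that $\|\bm n\|\le3L_{s+1}$. By \eqref{shift} we have $\rho(z+\bm n\cdot\om,\eta)<\delta_s$. Lemma \ref{sep} now gives $\bm n=\bm 0$, which proves (ii).

Recall that distinct active $s$-blocks are disjoint. Together with (i) and $(\bm a)_s$, this shows that each core is $s$-saturated at $z$, and that $V$ and the cores form a partition of $B$. A difference of $s$-saturated sets is $s$-saturated, so $V$ is $s$-saturated too. By (ii), a singular $s$-block in $B$ must be a core, and there is none unless $\rho(z,\eta)<\delta_s/2$. We conclude that
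\begin{align}
&V\ \text{is $s$-regular at every}\ z\in\overline\Delta,\label{regV}\\
&B\ \text{and the cores are $s$-regular at $z$ if}\ \delta_s/2\le\rho(z,\eta)\le\delta_s .\label{regB}
\end{align}
In particular, all these sets are $s$-regular on $\partial\Delta$.

\medskip
\noindent\textbf{Step 2: Counting the zeros.}
Let $\cT^\lambda(z)$ be the matrix of Lemma \ref{pave} for the partition of $B$ into $V$ and the cores. By that lemma, $\det\cT^\lambda(z)\ne0$ for $z\in\partial\Delta$ and $\lambda\in[0,1]$. By Rouch\'e's theorem, the number of its zeros in $\Delta$ is locally constant in $\lambda$, hence constant. At $\lambda=1$ this determinant is $\det\cT_B(z)$. At $\lambda=0$ it is
\[
\det\cT_V(z)\prod_{\bm k\in\{\bm l/2,\,-\bm l/2\}}\det\cT_{B_s}(z+\bm k\cdot\om),
\]
where the product has one factor if $\bm l=\bm 0$.

The function $\det\cT_V$ has no zero in $\Delta$, by \eqref{regV} and Lemma \ref{pave}. By (i) and $(\bm b)_s$, the product has one zero in $\Delta$ for each pair $(\bm k,\sigma)$ such that the solution of $z+\bm k\cdot\om=\sigma\theta_s$ lies in $\Delta$, and it has no others. By (ii), such a pair must have $\bm k=-\frac\sigma2\bm l$. Conversely, for this $\bm k$ the solution is $z=\sigma\eta\in\Delta$. Each sign therefore contributes one zero, and $\det\cT_B$ has exactly two zeros in $\Delta$.

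\medskip
\noindent\textbf{Step 3: Estimate of $\cT_B^{-1}$.}
By \eqref{regB} and Lemma \ref{pave}, the matrix $\cT_B(z)$ is invertible for $\delta_s/2\le\rho(z,\eta)\le\delta_s$, with $\tn{\cT_B^{-1}(z)}_{N_s}\le8\delta_s^{-21/10}$. So Lemma \ref{max} applies. It shows that the two zeros have the form $\pm\theta_{s+1}$, which is $(\bm b)_{s+1}$. They satisfy $\rho(\theta_{s+1},\eta)<\delta_s/2$, and we choose the sign so that $\|\theta_{s+1}-\eta\|_\T<\delta_s/2$. This completes $(\bm a)_{s+1}$. Finally, Lemma \ref{max} gives
\[
\tn{\cT_B^{-1}(z)}_{N_s}\lesssim\delta_s^{-\frac{21}{10}}\,p_{s+1}(z)^{-1},\qquad z\in\Delta\setminus\{\pm\theta_{s+1}\}.
\]
By the first relation in \eqref{num}, this implies $(\bm c)_{s+1}$. Theorem \ref{ind} is proved. \qed

\section{The proof of Theorem \ref{main}}\label{pf}

Fix $\theta\in\T$. The notion of a good set in \cite{SW24} refers to a second, smaller block, which the induction did not need. Put $B_0'=\{\bm 0\}$. For $s\ge1$, let $B_s'$ be the enlargement of $\Gamma_s(r_s)$ given by Lemma \ref{hull} at scale $s-1$ with $w=\eta_s$. By \eqref{size}, $B_s'\subset B_s$.

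\begin{defn}\label{good}
For $s\ge0$ let
\[
P_s=\{\bm k\in\Gamma_s:\ \theta+\bm k\cdot\om\in\Delta_s\},\qquad Q_s=\{\bm k\in P_s:\ \rho(\theta+\bm k\cdot\om,\theta_s)<\delta_s\}.
\]
For $\bm k\in P_s$, the \emph{resonant block} is $\Omega^s_{\bm k}=\bm k+B_s'$, and the \emph{enlarged resonant block} is $\tilde\Omega^s_{\bm k}=\bm k+B_s$. For $s\ge1$ put $\zeta_s=\diam B_s'$, so that $\zeta_s\ge N_s$. A finite set $\Lambda\subset\Z^d$ is \emph{$s$-good} if
\begin{itemize}
\item[(G1)] for $t<s$, $\bm k\in Q_t$ and $\bm k'\in P_{t+1}$, the inclusion $\tilde\Omega^t_{\bm k}\subset\Lambda\cap\Omega^{t+1}_{\bm k'}$ implies $\tilde\Omega^{t+1}_{\bm k'}\subset\Lambda$;
\item[(G2)] there is no $\bm k\in Q_s$ with $\tilde\Omega^s_{\bm k}\subset\Lambda$.
\end{itemize}
\end{defn}

We have $\bm k+B_s\subset\Z^d$ if and only if $\bm k\in\Gamma_s$. So the sets $\tilde\Omega^s_{\bm k}$ are precisely the $s$-blocks in $\Z^d$ that are active at $\theta$.

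\begin{proof}[Proof of Theorem \ref{main}]
(1) Let $\Lambda$ be $s$-good, and let $\bm k+B_t\subset\Lambda$ be singular at $\theta$, with $t\le s$. By \eqref{window} we have $\bm k\in Q_t$, so $t<s$ by (G2). The center $\bm k'$ of a parent belongs to $P_{t+1}$, and $\tilde\Omega^t_{\bm k}\subset\Omega^{t+1}_{\bm k'}$ by \eqref{incl}. By (G1) this parent lies in $\Lambda$. Hence $\Lambda$ is $s$-regular at $\theta$.

Let $S$ be the supremum in \eqref{est1}. Since $p_s\lesssim1$ on $\T$, the number $M=\max(1,S)$ of Lemma \ref{pave} satisfies $M\lesssim S$. That lemma and \eqref{conv} give
\[
\|\cT_\Lambda^{-1}(E;\theta)\|_\alpha\lesssim N_s^{\alpha+\alpha_0}\delta_s^{-\frac1{10}}S\lesssim N_s^\alpha\delta_s^{-\frac1{900}-\frac1{10}}S,
\]
where we used $\alpha_0<\tau$. As $\frac1{900}+\frac1{10}<\frac2{15}$, this proves \eqref{est1}. By (G2) we have $S\le\delta_s^{-2}$, and \eqref{est2} follows.

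(2) Let $\tilde\Lambda$ be the enlargement of $\Lambda$ from Lemma \ref{hull} with $w=\theta$. It lies within $10L_s\le50N_s^5$ of $\Lambda$. It is $s$-saturated at $\theta$, so it satisfies (G1). The set $B_s$ contains a point of norm at most $\frac12$. Hence $\tilde\Omega^s_{\bm k}\subset\tilde\Lambda$ implies $\bm k\in\tilde\Lambda^*$, and \eqref{nonres} gives (G2).
\end{proof}

\appendix
\section{Comparison of the definitions}\label{app}

We check that the objects of Definition \ref{good} obey the rules laid down in \cite[\S4]{SW24}.

\medskip
\noindent\emph{The centers.} Following \cite{SW24}, let
\[
Q_s^\pm=\{\bm k\in P_s:\ \|\theta+\bm k\cdot\om\pm\theta_s\|_\T<\delta_s\},
\]
and define $\tilde Q_s^\pm$ in the same way with $\delta_s^{2/3}$ in place of $\delta_s$. The implication \eqref{window} gives property $(\bm f)_s$ of \cite[Statement 4.1]{SW24}, and it allows us to replace $P_s$ by $\Gamma_s$ in these sets. Then \eqref{shift} yields
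\[
P_0=\Z^d,\qquad P_{s+1}=(Q_s^-+\tfrac12\bm l_s)\cup(Q_s^+-\tfrac12\bm l_s).
\]
This is the recursion used there. In case $(\bm C1)_s$ it reads $P_{s+1}=Q_s$.

\medskip
\noindent\emph{The two cases.} In \cite{SW24} the second case is selected if there are $\bm i\in Q_s^+$ and $\bm j\in\tilde Q_s^-$ with $\|\bm i-\bm j\|\le100N_{s+1}^3$, and then $\bm l_s=\bm i-\bm j$. This condition says that the dense set $\theta+\Gamma_s\cdot\om$ meets a fixed open subset of $\T$, so it does not depend on $\theta$.

If the condition holds, then $\|2\theta_s+\bm l_s\cdot\om\|_\T<2\delta_s^{2/3}$. By \eqref{dc}, only one vector of norm at most $100N_{s+1}^3$ can satisfy this inequality. So our $(\bm C2)_s$ holds, with the same $\bm l_s$.

Suppose that the condition fails and $Q_s\ne\emptyset$. Then $|\Im\theta_s|<\delta_s$, and by density there is some $\bm i\in Q_s^+$. For $\|\bm l\|\le100N_{s+1}^3$ we have $\bm i-\bm l\notin\tilde Q_s^-$. Hence $\mu_s\ge\delta_s^{2/3}-\delta_s$, and our $(\bm C1)_s$ holds.

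The rule of \cite{SW24} is thus one of the choices permitted in \S\ref{qg} as long as $Q_s\ne\emptyset$. If $Q_s=\emptyset$, all later sets $P_t$ are empty, whichever case is selected.

\medskip
\noindent\emph{The blocks.} In \cite{SW24} the blocks are specified by their sizes and by the properties $(\bm a1)_s$, $(\bm a2)_s$ and $(\bm b)_s$ of Statement 4.1 there. Ours satisfy all of them for $s\ge1$.
\begin{itemize}
\item The blocks $\Omega^s_{\bm k}$ and $\tilde\Omega^s_{\bm k}$ contain the cubes about $\bm k$ of radii $r_s$ and $L_s$, and exceed them by at most $10L_{s-1}\le50N_{s-1}^5$. (In the second case we use the inner radius $100N_s^3$ of the construction in \cite{SW24}; Statement 4.1 there prints $N_s^3$.)
\item Both contain every enlarged block of a smaller scale that they meet, because $B_s'$ and $B_s$ are $(s-1)$-saturated at $\theta+\bm k\cdot\om\in\Delta_s$.
\item For $\bm k\ne\bm k'$ in $P_s$, Lemma \ref{sep} gives $\dist(\tilde\Omega^s_{\bm k},\tilde\Omega^s_{\bm k'})>96L_s>10\diam\tilde\Omega^s_{\bm k}$.
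\item The set $\tilde\Omega^s_{\bm k}-\bm k=B_s$ is symmetric and independent of $\bm k$.
\item Each $\tilde\Omega^{s-1}_{\bm k}$ with $\bm k\in Q_{s-1}$ lies in some $\Omega^s_{\bm k'}$, by \eqref{shift} and \eqref{incl}.
\end{itemize}
As in \cite{SW24}, the phases $\pm\theta_s$ are zeros of the Dirichlet determinant of $\tilde\Omega^s_{\bm k}-\bm k$. The sets $A^s_{\bm k}$ and the Schur complements in Statement 4.1 there are tools of the original proof. They do not enter the theorem and have no counterpart here.

\end{document}
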